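\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Mixing cocycles and amenable normal subgroups]{Groups with a mixing cocycle and an infinite amenable normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}

\begin{document}
\begin{abstract}
For each $n\geq 2$ we construct a finitely generated ICC group $\G=N\rtimes\F_n$, with $N$ infinite and locally finite, which has an unbounded cocycle into a mixing representation weakly contained in the regular representation. The Cheeger--Gromov vanishing theorem therefore does not extend to such representations.

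The factor $L\G$ has a regular diffuse hyperfinite subalgebra which is not rigid for the deformation given by the cocycle. It follows that weak amenability cannot be removed from the theorem of S. Popa and S. Vaes on normalizers of amenable subalgebras, even for mixing cocycles. We also show that in no example of this kind can $N$ be virtually solvable.
\end{abstract}

\maketitle

\section{Introduction}

A cocycle $b$ from a countable group $\G$ into an orthogonal representation $\pi$ deforms the von Neumann algebra $L\G$ through the completely positive maps
$$
\psi_t(u_\g)=e^{-t\|b(\g)\|^2}u_\g .
$$
Two properties of $\pi$ make this deformation useful. If $\pi$ is mixing, then uniform convergence of $\psi_t$ passes from a diffuse subalgebra to its normalizer. If $\pi$ is non-amenable, then spectral gap arguments are available. For a non-amenable group the regular representation has both properties, and we have
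$$
\text{regular}\ \implies\ \text{mixing and weakly contained in the regular}\ \implies\ \text{mixing and non-amenable}.
$$

\begin{defn}
We write $\MM$ for the class of countable groups which have an unbounded cocycle into a mixing non-amenable representation.
\end{defn}

This class contains the infinite groups with $\beta_1^{(2)}(\G)>0$. It also contains every group without the Haagerup property which has an unbounded cocycle into a mixing representation. For groups of the latter kind, uniqueness results for group-measure space Cartan subalgebras were obtained in \cite{peterson, chifanpeterson, vaes}.

Extending work of Ozawa and Popa \cite{ozawapopa}, Popa and Vaes proved the following dichotomy \cite[Theorem 3.1]{popavaes}. We state it for the trivial action. Suppose that $\G$ is \emph{weakly amenable}, $A\subset L\G$ is an amenable von Neumann subalgebra, and $P=\NN_{L\G}(A)''$. Then at least one of the following holds.

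\vskip .05in
\noindent
$(I)$. The $L\G$-$L\G$ bimodule associated with $\pi$ is left $P$-amenable.
\vskip .05in
\noindent
$(II)$. There are $t,\delta>0$ such that $\|\psi_t(a)\|_2\geq\delta$ for all $a\in\UU(A)$.
\vskip .05in

\noindent
This is the basis of their uniqueness theorem for Cartan subalgebras for weakly amenable groups in $\MM$. It also implies that such a group has no infinite amenable normal subgroup.

One may ask whether weak amenability is needed here when $\pi$ is mixing and, more basically, whether a group in $\MM$ can have an infinite amenable normal subgroup. Several results which use no approximation property suggest that it cannot. For the regular representation such a subgroup is excluded by the theorem of Cheeger and Gromov \cite{cheegergromov}. It is also excluded if the cocycle is replaced by a non-zero class in second bounded cohomology with mixing coefficients \cite{monodshalom}. Gournay showed that non-zero reduced cohomology with mixing coefficients forces the FC-center to be finite \cite{gournay}. For groups without the Haagerup property, an unbounded mixing cocycle excludes infinite abelian normal subgroups \cite{peterson}.

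There has also been recent progress on Cartan subalgebras without weak amenability. Zhao proved uniqueness for Bernoulli shifts of all non-amenable groups \cite{zhao}. Shlyakhtenko showed that infinite finitely presented hyperlinear groups have free entropy dimension $1+\beta_1^{(2)}$ \cite{shlyakhtenko}, which rules out Cartan subalgebras in $L\G$ when $\beta_1^{(2)}>0$.

We show that such a normal subgroup can nevertheless exist, even when $\pi$ is weakly contained in the regular representation.

\begin{thm}[Mixing cocycles with an amenable normal subgroup]\label{thm:main}
For every $n\geq2$ there is a finitely generated ICC group $\G=N\rtimes\F_n$, with $N$ infinite and locally finite, which has an unbounded cocycle $b$ into a mixing orthogonal representation $\pi$ weakly contained in the regular representation. In particular $\G\in\MM$.
\end{thm}

\begin{thm}[Weak amenability cannot be removed]\label{thm:vn}
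With $\G$, $\pi$ and $b$ as above, $L\G$ is a non-amenable II$_1$ factor and $A=LN$ is a regular diffuse hyperfinite subalgebra for which both $(I)$ and $(II)$ fail.
\end{thm}

The usual groups which are not weakly amenable and have an infinite amenable normal subgroup, such as $\Z^2\rtimes SL_2(\Z)$ and $(\Z/2\Z)\wr\F_2$, cannot serve as examples. This follows from the next result, which does not require failure of the Haagerup property.

\begin{thm}[Solvable normal subgroups]\label{thm:solvable}
If a countable group $\G$ has an infinite virtually solvable normal subgroup, then every cocycle into a mixing representation without almost invariant vectors is bounded. In particular $\G\notin\MM$.
\end{thm}

The subalgebra in Theorem \ref{thm:vn} is not abelian. We do not decide whether all free ergodic probability measure preserving actions of groups in $\MM$ have a unique Cartan subalgebra. Theorem \ref{thm:vn} shows that this cannot be proved by extending the dichotomy above to all groups in $\MM$.

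The group in Theorem \ref{thm:main} is a limit of virtually free groups, in each step of which an amalgam of two finite groups is replaced by a finite quotient. A cocycle on a finite group is inner, so the given cocycle cannot simply pass to the quotient. We instead approximate it by an inner cocycle whose fixed point is very far away, and we control its matrix coefficients on the whole of the new group. This uniform control is what preserves mixing in the limit.

Limits of virtually free groups with a locally finite normal subgroup appear in the work of Olshanskii, Osin and Sapir \cite{oos}. We use the walls in homology covers introduced by Arzhantseva, Guentner and \v{S}pakula \cite{ags}, and the approximation theorem of Lubotzky and Shalom \cite{lubotzkyshalom}. The way commutation is combined with mixing in Section \ref{sec:solvable} follows \cite{ctv, peterson}.

\section{Preliminaries}\label{sec:prelim}

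Hilbert spaces are real and representations are orthogonal. Weak containment and amenability refer to the complexifications.

\subsection{Cocycles}

A cocycle into $\pi:\G\to\mathcal O(\HH)$ is a map satisfying $b(gh)=b(g)+\pi(g)b(h)$. It is bounded if and only if the affine action $g\cdot\xi=\pi(g)\xi+b(g)$ has a fixed point. The representation is \emph{mixing} if its matrix coefficients vanish at infinity. It is \emph{amenable} if there is an ${\rm Ad}\,\pi$-invariant state on the bounded operators, or equivalently if $\pi\otimes\overline\pi$ has almost invariant vectors \cite{bekka}.

A non-amenable representation has no almost invariant vectors. If $\G$ is non-amenable, then every representation weakly contained in the regular one is non-amenable. See \cite{bhv} for weak containment, induction and positive definite kernels.

\begin{lem}\label{lem:normal}
Let $b$ be a cocycle into $\pi$, and let $K\lhd\G$ be a normal subgroup on which $b$ is bounded.
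\begin{enumerate}
\item If $K$ is infinite and $\pi$ is mixing, then $b$ is bounded.
\item If $K$ is finite, then $b$ differs by a bounded cocycle from a cocycle of $\G/K$ into the space $\HH^K$ of $K$-invariant vectors. If $\pi$ is mixing, has no almost invariant vectors, or is weakly contained in the regular representation, then the same holds for the representation of $\G/K$ on $\HH^K$.
\end{enumerate}
\end{lem}

\begin{proof}
The fixed points of $K$ form a non-empty $\G$-invariant affine subspace parallel to $\HH^K$. In the first case it is a point. In the second case we move the origin into it. For the last assertion, note that $\HH^K$ is a subrepresentation and that $\ell^2(\G)^K\cong\ell^2(\G/K)$.
\end{proof}

\subsection{Tree products}

We use the following facts from \cite{serre}. Suppose groups $G_v$ and $G_e$ are assigned to the vertices and edges of a tree, with embeddings of each $G_e$ into the groups at its endpoints. Their \emph{tree product} $N$ is the free product of the $G_v$ amalgamated along the $G_e$.

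For a subtree $D$, the subgroup $N_D$ generated by $\{G_v\}_{v\in D}$ is the tree product over $D$. It acts on its Bass--Serre tree, whose vertices are $\coprod_{v\in D}N_D/G_v$ and whose edges are $\coprod_{e\subset D}N_D/G_e$. We write $x_v$ for the vertex $G_v$. If $D$ and the vertex groups are finite, then this tree is locally finite, the action is proper, and $N_D$ is finitely generated and virtually free, hence residually finite.

\subsection{Two approximation lemmas}

Lubotzky and Shalom proved that every unitary representation of a finitely generated free group is weakly contained in a direct sum of representations with finite image \cite[Theorem 2.2]{lubotzkyshalom}. We need this in the following form.

\begin{lem}\label{lem:finite}
Let $C$ be a finitely generated virtually free group and $\sigma$ a representation of $C$. Let $\xi_1,\dots,\xi_r$ be vectors fixed by finite subgroups $L_1,\dots,L_r$ respectively. Given a finite set $B\subset C$ and $\e>0$, there are a representation $\tilde\sigma$ with finite image and vectors $\zeta_j$ fixed by $L_j$ such that
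$$
|\langle\tilde\sigma(g)\zeta_j,\zeta_k\rangle-\langle\sigma(g)\xi_j,\xi_k\rangle|\leq\e\qquad(g\in B,\ 1\leq j,k\leq r).
$$
\end{lem}

\begin{proof}
Restrict $\sigma$ to a free subgroup of finite index and induce back to $C$. The result contains $\sigma$, and this induction preserves both weak containment and finiteness of the image. Hence $\sigma$ is weakly contained in a direct sum of representations with finite image.

Apply this to the positive functional on $M_r(C^*(C))$ defined by $(\xi_1,\dots,\xi_r)$, and take real parts. We obtain $\tilde\sigma$ and vectors satisfying the inequality on the finite set $\bigcup_{j,k}L_kBL_j$. Now average the $j$-th vector over $L_j$.
\end{proof}

The next lemma bends a Hilbert space onto a large sphere. It is important that the error term is small at all distances.

\begin{lem}\label{lem:sphere}
Let $V$ be a Hilbert space and $\e,R>0$. There are a Hilbert space $V_1$, a representation $\sigma_1$ of the affine isometry group of $V$ on $V_1$, and an equivariant map $\Phi:V\to V_1$ with $\|\Phi(x)\|$ constant, which have the following property. For all $x,y,u,w\in V$ there is $\theta\in[0,1]$ such that
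$$
\big|\langle\Phi(x+u)-\Phi(x),\Phi(y+w)-\Phi(y)\rangle-\theta\langle u,w\rangle\big|\leq\e\|u\|\,\|w\|,
$$
and $\theta\geq1-\e$ whenever $\|x-y\|+\|u\|+\|w\|\leq R$.
\end{lem}

\begin{proof}
Choose an integer $J\geq8/\e$ and $t>0$ with $e^{-tR^2}\geq1-\e$. Put $t_j=2^{-j}t$ and
$$
\chi(r)=\frac1{2J}\sum_{j=1}^J\frac{e^{-t_jr}}{t_j}.
$$
By Schoenberg's theorem the kernel $\chi(\|x-y\|^2)$ is positive definite. It is invariant under isometries, so the GNS construction gives $\Phi$ and $\sigma_1$.

Write $z=x+\alpha u-y-\beta w$. The inner product in the statement is the integral of $\partial_\alpha\partial_\beta\,\chi(\|z\|^2)$ over the unit square, which is
$$
\int_0^1\!\!\int_0^1\Big(-2\chi'(\|z\|^2)\langle u,w\rangle-4\chi''(\|z\|^2)\langle z,u\rangle\langle z,w\rangle\Big)\,d\alpha\,d\beta .
$$
We have $e^{-tr}\leq-2\chi'(r)\leq1$, and we let $\theta$ be the integral of $-2\chi'(\|z\|^2)$. Since $se^{-s}\leq\min(s,1/s)$, the sum of $se^{-s}$ over a geometric progression of ratio $2$ is at most $4$. Therefore
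$$
4r\chi''(r)=\frac2J\sum_{j=1}^Jt_jre^{-t_jr}\leq\frac8J\leq\e,
$$
which bounds the second term.
\end{proof}

\section{Folding a tree of finite groups}\label{sec:fold}

Fix $n\geq2$. Consider the graph with two vertices joined by $n+1$ edges, colored $0,\dots,n$ and all oriented the same way. Let $\TT$ be its universal cover and $F\cong\F_n$ the deck group. Each vertex of $\TT$ lies on exactly one edge of each color. The group $F$ acts freely and transitively on the edges of a given color, and freely with two orbits on the vertices. We write $e^-$ and $e^+$ for the endpoints of an edge $e$.

Let $W$ be the free product of groups $\langle a_v\rangle$ of order two, indexed by the vertices of $\TT$. The group $F$ acts on $W$ by $f(a_v)=a_{fv}$. We keep the notation $a_v$ in quotients of $W$.

\begin{defn}
An \textbf{admissible quotient} is a quotient $N$ of $W$ by an $F$-invariant normal subgroup, together with an $F$-equivariant family of finite subgroups $G_v\ni a_v$ and $G_e\subset G_{e^-}\cap G_{e^+}$ of which $N$ is the tree product.
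\end{defn}

The group $W$ itself is admissible, with $G_v=\langle a_v\rangle$ and $G_e=\{1\}$.

Let $N$ be admissible and fix a color $i$. For an edge $e$ of color $i$ put $P_e=G_{e^-}*_{G_e}G_{e^+}$, and let $X_e$ be its Bass--Serre tree. Choose a torsion free normal subgroup $S_e\lhd P_e$ of finite index for one such edge, and transport it to the others by $F$. Let $R_e$ be the subgroup generated by the squares of elements of $S_e$. Then $Q_e=P_e/R_e$ is finite, and $R_e\backslash X_e$ is the $\Z/2\Z$-homology cover of the finite graph $S_e\backslash X_e$.

Let $N'$ be the quotient of $N$ by the normal closure of all the $R_e$. We call $q:N\to N'$ a \textbf{fold in color $i$}.

The group $N$ is the tree product of the $P_e$ along the edge groups of the other colors. These edge groups are finite, so they embed into the groups $Q_e$. Hence $N'$ is the tree product of the $Q_e$ along the same edge groups. Thus $N'$ is admissible, with
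$$
G'_{e^-}=G'_{e^+}=G'_e=Q_e\ \text{ if $e$ has color $i$},\qquad G'_e=q(G_e)\ \text{ otherwise.}
$$

\begin{lem}\label{lem:locfin}
Let $W=N_0\to N_1\to N_2\to\cdots$ be a sequence of folds in which every color occurs infinitely often. Then the direct limit is infinite and locally finite.
\end{lem}

\begin{proof}
After a fold in color $i$, the new group at $v$ contains the images of the old groups at $v$ and at its neighbor along the edge of color $i$. By induction on the distance from $v$ to $w$, the group at $v$ eventually contains $a_w$. So the limit is an increasing union of finite groups.

The kernel of each fold is generated by squares. Hence the surjection $W\to\bigoplus_v\Z/2\Z$ factors through every $N_k$, and the limit is infinite.
\end{proof}

We say that a finite subtree $D\subset\TT$ is \emph{$i$-saturated} if it contains the edge of color $i$ at each of its vertices. For such $D$ and a fold $q$ in color $i$, put $C=N_D$ and $C'=q(C)=N'_D$. Let $R$ be the kernel of $C\to C'$, which is the normal closure in $C$ of the groups $R_e$ with $e\subset D$ of color $i$. Let $X$ be the Bass--Serre tree of $C$ and put $X'=R\backslash X$. The group $C'$ acts on $X'$ with finite stabilizers. We write $x_v'$ for the image of $x_v$.

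The following lemma adapts the construction of \cite{ags}.

\begin{lem}\label{lem:walls}
Suppose that the graphs $S_e\backslash X_e$ have no cycle of length at most $L$. Then there is a $C'$-invariant pseudometric $d$ on the vertices of $X'$ with the following properties.
\begin{enumerate}
\item The kernel $e^{-\delta d}$ is positive definite for every $\delta>0$.
\item We have $d\leq d_{X'}$, and $d(x,y)=d_{X'}(x,y)$ whenever $d(x,y)\leq L$.
\item For all vertices $x,y$ we have $d(gx,y)\to\infty$ as $g\to\infty$ in $C'$.
\end{enumerate}
\end{lem}

\begin{proof}
The edges of color $i$ in $X$ form disjoint subtrees, namely the translates of the $X_e$ for $e\subset D$ of color $i$. We call their images in $X'$ blocks. Since $R\cap P_e=R_e$, each block is a copy of some $R_e\backslash X_e$. Collapsing the blocks turns $X'$ into the Bass--Serre tree of $C'$, viewed as the tree product of the $Q_e$. Thus the edges of the other colors are separating, and we call them bridges.

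We partition the edges of $X'$ into walls. Each bridge is a wall by itself. Two edges of one block lie in the same wall if they have the same image in $S_e\backslash X_e$. As $S_e$ is normal in $P_e$, this partition is well defined and $C'$-invariant.

A closed path crosses each bridge an even number of times. Its steps inside a given block form a closed path in a homology cover, so it also crosses every other wall an even number of times. We may therefore define $d(x,y)$ as the number of walls crossed an odd number of times by a path from $x$ to $y$.

Fix a base vertex, and assign to $x$ the indicator function of the set of walls crossed an odd number of times on the way to $x$. Then $d$ is the squared $\ell^2$-distance between these functions, which gives $(1)$. Clearly $d\leq d_{X'}$. The blocks are finite, each meets finitely many bridges, and $d(x,y)$ is at least the number of bridges between $x$ and $y$. This gives $(3)$.

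Both $d$ and $d_{X'}$ are additive over the blocks and bridges met by a geodesic. So for $(2)$ we may assume that $x$ and $y$ lie in one block. Project a path from $x$ to $y$ to $S_e\backslash X_e$, and consider the $d(x,y)$ edges which it uses an odd number of times. If $d(x,y)\leq L$, these edges contain no cycle. Their boundary modulo $2$ is the sum of the images of $x$ and $y$, so they form a simple path between these images, possibly empty. By the definition of the homology cover, the lift of this path starting at $x$ ends at $y$. Hence $d_{X'}(x,y)\leq d(x,y)$.
\end{proof}

\section{Carrying an affine action through a fold}\label{sec:step}

Suppose an admissible quotient $N$ acts by affine isometries on a Hilbert space $V$, with linear part $\sigma$. Given a map $\eta$ from the vertices of $\TT$ to $V$, we put
$$
w_e=\eta(e^+)-\eta(e^-),\qquad \kappa_{e,e'}(g)=\langle\sigma(g)w_e,w_{e'}\rangle,\qquad m(g)=\sum_{e,e'}|\kappa_{e,e'}(g)|.
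$$

\begin{defn}\label{defn:config}
These data form a \textbf{configuration} over $N$ if the following conditions hold.
\vskip .05in
\noindent
$(a)$. The element $a_v$ fixes $\eta(v)$ for every vertex $v$.
\vskip .05in
\noindent
$(b)$. There is a finite subtree $D_0$ such that $G_v$ fixes $\eta(v)$ for $v\notin D_0$, and $w_e=0$ for $e\not\subset D_0$.
\vskip .05in
\noindent
$(c)$. The function $m$ vanishes at infinity on $N$.
\end{defn}

No compatibility with the action of $F$ is required. It will be obtained later by inducing.

\begin{prop}\label{prop:step}
Suppose we are given a configuration over $N$, a color $i$, a finite set $E\subset N$ and $\e>0$. Then there are a fold $q:N\to N'$ in color $i$ and a configuration over $N'$, with associated functions $\kappa'$ and $m'$, such that:
\begin{enumerate}
\item $\sum_{e,e'}|\kappa'_{e,e'}(q(g))-\kappa_{e,e'}(g)|\leq\e$ for every $g\in E$;
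\item every $g'\in N'$ has a preimage $g\in N$ with $m'(g')\leq m(g)+\e$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $1\in E$. Choose an $i$-saturated finite subtree $D$ which contains $D_0$ and all its neighbors, and which is large enough that $E\subset C=N_D$. Let $p$ be the number of edges of $D$ and put $\e_0=\e/4p^2$. For $v\in D$ set
$$
L_v=\langle a_v\rangle\ \text{ if }v\in D_0,\qquad L_v=G_v\ \text{ if }v\notin D_0 .
$$
Then $L_v\subset G_v$ fixes $\eta(v)$. Until the last step, all vertices $v,w$ and all edges $e,e'$ belong to $D$.

\vskip .05in
\emph{Step 1: passing to a linear action.} We apply Lemma \ref{lem:sphere} with $x=g\eta(e^-)$, $u=\sigma(g)w_e$, $y=\eta(e'^-)$ and $w=w_{e'}$, for a small enough error and a large enough radius. This gives a representation $\sigma_1$ of $C$ and $L_v$-fixed vectors $\xi_v=\Phi(\eta(v))$ of equal norm, such that the coefficients
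$$
\kappa^1_{e,e'}(g)=\langle\sigma_1(g)(\xi_{e^+}-\xi_{e^-}),\xi_{e'^+}-\xi_{e'^-}\rangle
$$
satisfy
\begin{equation}\label{eq:one}
|\kappa^1_{e,e'}|\leq|\kappa_{e,e'}|+\e_0\ \text{ on }C,\qquad|\kappa^1_{e,e'}-\kappa_{e,e'}|\leq\e_0\ \text{ on }E.
\end{equation}

Put $\Lambda=\|\xi_v\|^2+1$. Let $X$ be the Bass--Serre tree of $C$, and let $\ell$ be the maximum of $d_X(gx_v,x_w)$ over $g\in E$ and $v,w\in D$. Choose first $\delta>0$ and then $L\geq\ell$ so that
\begin{equation}\label{eq:constants}
4\Lambda\delta(\ell+2)\leq\e_0,\qquad4\Lambda e^{-\delta L}\leq\e_0 .
\end{equation}
The set
$$
B=\{g\in C\mid d_X(gx_v,x_w)\leq L\text{ for some }v,w\in D\}
$$
is finite and contains $E$.

\vskip .05in
\emph{Step 2: choosing the fold.} Lemma \ref{lem:finite} gives a representation $\sigma_2$ of $C$ with finite image and $L_v$-fixed vectors $\zeta_v$ with $\|\zeta_v\|^2\leq\Lambda$, whose coefficients $\kappa^2$, defined as above, satisfy
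\begin{equation}\label{eq:two}
|\kappa^2_{e,e'}-\kappa^1_{e,e'}|\leq\e_0\ \text{ on }B.
\end{equation}
Note that $|\kappa^2_{e,e'}|\leq4\Lambda$ everywhere.

The groups $P_e$ are residually finite and act properly and cocompactly on $X_e$, and $D$ has finitely many edges. We can therefore choose the $F$-equivariant family $(S_e)$ so that $S_e\subset\ker\sigma_2$ for every $e\subset D$ of color $i$, and so that $S_e\backslash X_e$ has no cycle of length at most $L$. Let $q:N\to N'$ be the resulting fold. Then $\sigma_2$ factors through $C'=q(C)$.

\vskip .05in
\emph{Step 3: damping the long elements.} Let $d$ be the pseudometric of Lemma \ref{lem:walls}. There are a representation $\sigma_3$ of $C'$ and an equivariant family of unit vectors $\Psi(x)$, indexed by the vertices of $X'$, with $\langle\Psi(x),\Psi(y)\rangle=e^{-\delta d(x,y)}$. Let $V^0$ be the space of $\sigma_2\otimes\sigma_3$ and put
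$$
\eta'(v)=\zeta_v\otimes\Psi(x'_v)\in V^0 .
$$
This vector is fixed by $q(L_v)$, because $G_v$ fixes $x_v$.

For $g'\in C'$, the coefficient $\kappa'_{e,e'}(g')$ is the signed sum of the four numbers
$$
\langle\sigma_2(g')\zeta_v,\zeta_w\rangle\,e^{-\delta d(g'x'_v,x'_w)},\qquad v\in\{e^-,e^+\},\quad w\in\{e'^-,e'^+\}.
$$
The four distances differ by at most $2$ from $d_0=d(g'x'_{e^-},x'_{e'^-})$. By \eqref{eq:constants} it follows that
\begin{equation}\label{eq:three}
|\kappa'_{e,e'}(g')-e^{-\delta d_0}\kappa^2_{e,e'}(g')|\leq8\Lambda\delta\leq\e_0 .
\end{equation}

Suppose that $g'=q(g)$ with $g\in E$. Then $d_0\leq\ell$, so replacing $e^{-\delta d_0}$ by $1$ in \eqref{eq:three} costs at most $4\Lambda\delta\ell\leq\e_0$. Together with \eqref{eq:one} and \eqref{eq:two} this gives
\begin{equation}\label{eq:four}
|\kappa'_{e,e'}(q(g))-\kappa_{e,e'}(g)|\leq4\e_0\qquad(g\in E).
\end{equation}

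Now let $g'\in C'$ be arbitrary. If $d(g'x'_v,x'_w)>L$ for all $v,w$, then $|\kappa'_{e,e'}(g')|\leq4\Lambda e^{-\delta L}\leq\e_0$. Otherwise Lemma \ref{lem:walls} gives a path of length at most $L$ in $X'$ from some $x'_w$ to some $g'x'_v$. Its lift to $X$ starting at $x_w$ ends at $gx_v$ for a preimage $g\in C$ of $g'$. Thus $g\in B$, and \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} apply to $g$. In either case $g'$ has a preimage $g$ such that
\begin{equation}\label{eq:five}
|\kappa'_{e,e'}(g')|\leq|\kappa_{e,e'}(g)|+3\e_0\qquad\text{for all }e,e'\subset D.
\end{equation}

\vskip .05in
\emph{Step 4: extending to $N'$.} Let $\sigma'$ be the representation of $N'$ induced from $\sigma_2\otimes\sigma_3$. Its space $V'$ contains $V^0$, and $\sigma'(g')V^0\perp V^0$ for $g'\notin C'$.

Consider an edge $e$ with exactly one endpoint $v$ in $D$. Let $\TT_e$ be the component of the complement of $D$ which it enters. The color of $e$ is not $i$, and $v\notin D_0$. Hence $G'_e=q(G_e)\subset q(L_v)$, and so $\sigma'(G'_e)$ fixes $\eta'(v)$.

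The group $N'$ is obtained from $C'$ by amalgamating, for each such $e$, the group $N'_{\TT_e}$ along $G'_e$. We let $C'$ act linearly on $V'$ through $\sigma'$, and we let $h\in N'_{\TT_e}$ act by
$$
x\mapsto\eta'(v)+\sigma'(h)(x-\eta'(v)).
$$
These actions agree on $G'_e$, so they define an affine action of $N'$ with linear part $\sigma'$. We extend $\eta'$ by giving it the constant value $\eta'(v)$ on $\TT_e$.

Conditions $(a)$ and $(b)$ of Definition \ref{defn:config} hold, with $D$ in place of $D_0$. The function $m'$ is zero off $C'$. On $C'$ it is at most $4p^2\Lambda\max_{v,w\in D}e^{-\delta d(g'x'_v,x'_w)}$, so $(c)$ follows from Lemma \ref{lem:walls}. Finally, $\kappa_{e,e'}$ and $\kappa'_{e,e'}$ vanish unless both edges lie in $D$. Summing \eqref{eq:four} and \eqref{eq:five} over these $p^2$ pairs proves $(1)$, and proves $(2)$ for $g'\in C'$. For $g'\notin C'$ assertion $(2)$ is trivial.
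\end{proof}

\section{Abelian normal subgroups and the FC-center}\label{sec:solvable}

For a finitely supported probability measure $\nu$ on $\G$ we write $\pi(\nu)=\sum_g\nu(g)\pi(g)$ and $b(\nu)=\sum_g\nu(g)b(g)$. If $\nu$ commutes with $c\in\G$ under convolution, the cocycle identity gives
\begin{equation}\label{eq:commute}
(1-\pi(c))b(\nu)=(1-\pi(\nu))b(c).
\end{equation}
Recall that the FC-center of $\G$ is the normal subgroup formed by the elements with finite conjugacy class. The assertion about it in the next proposition is essentially contained in \cite{gournay}. We include it since the proof is the same.

\begin{prop}\label{prop:abelian}
Let $b$ be a cocycle from $\G$ into a mixing representation $\pi$ without almost invariant vectors. If $\G$ has an infinite normal subgroup $A$ which is abelian or contained in the FC-center, then $b$ is bounded.
\end{prop}

\begin{proof}
Choose a finite symmetric set $S\ni1$ whose uniform measure $\mu$ satisfies $\rho=\|\pi(\mu)\|<1$. Put $\beta=\max_{s\in S}\|b(s)\|$.

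It suffices to find finitely supported probability measures $\nu_j$ which commute with $A$, tend to $0$ pointwise, and satisfy $\sup_j\|b(\nu_j)\|<\infty$. Indeed, mixing then gives $\pi(\nu_j)\to0$ weakly. If $\xi$ is a weak limit point of $b(\nu_j)$, then \eqref{eq:commute} yields $b(c)=\xi-\pi(c)\xi$ for all $c\in A$, and Lemma \ref{lem:normal} applies.

Suppose first that every element of $A$ has a finite orbit under conjugation by $\langle S\rangle$. Let $\nu_j$ be the uniform measures on finite subsets of $A$ which are invariant under this action and whose sizes tend to infinity. If $A$ lies in the FC-center, we take these sets invariant under conjugation by all of $\G$. In both cases $\nu_j$ commutes with $A$ and with $S$. Averaging \eqref{eq:commute} over $c\in S$ gives $\|b(\nu_j)\|\leq2\beta/(1-\rho)$.

In the remaining case $A$ is abelian and some $a\in A$ has an infinite orbit. Let $s_1,s_2,\dots$ be independent with law $\mu$, put $g_j=s_1\cdots s_j$, and let $\nu_j$ be the law of $g_jag_j^{-1}$. This is the distribution of a symmetric random walk on an infinite connected graph, so $\nu_j\to0$ pointwise. With $h_k=s_k\cdots s_j$ and $g_0=1$ we have
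\begin{align*}
b(g_jag_j^{-1})&=\pi(g_j)b(a)+\big(1-\pi(g_jag_j^{-1})\big)b(g_j)\\
&=\pi(g_j)b(a)+\sum_{k=1}^j\pi(g_{k-1})\big(1-\pi(h_kah_k^{-1})\big)b(s_k).
\end{align*}
In the $k$-th term $g_{k-1}$ is independent of $(h_k,s_k)$, and $\pi(g_{k-1})$ has expectation $\pi(\mu)^{k-1}$. Taking expectations we obtain $\|b(\nu_j)\|\leq\|b(a)\|+2\beta/(1-\rho)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:vn}, and \ref{thm:solvable}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an edge $e_0$ of $\TT$. We begin with the following configuration over $N_0=W$. The space is $\ell^2(W)$ and the linear part is the left regular representation $\lambda$. The map $\eta$ equals $0$ on the half-tree containing $e_0^-$ and equals $\delta_1$ on the half-tree containing $e_0^+$. The generator $a_v$ acts by $x\mapsto\eta(v)+\lambda(a_v)(x-\eta(v))$. The only non-zero coefficient is $\kappa_{e_0,e_0}(1)=1$.

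Enumerate $W=\{g_0=1,g_1,\dots\}$ and put $\e_k=2^{-k}/200$. Given a configuration over $N_k$, apply Proposition \ref{prop:step} with the color $k$ modulo $n+1$, the image of $\{g_0,\dots,g_k\}$, and $\e_k$. This produces a configuration over $N_{k+1}$. Denote the functions at stage $k$ by $\kappa^{(k)}$ and $m_k$. By Lemma \ref{lem:locfin} the direct limit $N$ is infinite and locally finite. The group $\G=N\rtimes F$ is generated by $F$, $a_{e_0^-}$ and $a_{e_0^+}$.

\vskip .05in
\emph{The limiting action of $N$.} For each $g\in W$ the arrays $(\kappa^{(k)}_{e,e'}(g))_{e,e'}$ converge in $\ell^1$ to an array $(\kappa_{e,e'}(g))_{e,e'}$. The kernel $((g,e),(h,e'))\mapsto\kappa_{e,e'}(h^{-1}g)$ is positive definite. Hence there are a representation $\sigma$ of $W$ on a Hilbert space $V$ and vectors $w_e$, whose translates have dense span, with $\langle\sigma(g)w_e,w_{e'}\rangle=\kappa_{e,e'}(g)$. Each $\kappa_{e,e'}$ factors through $N$, and therefore so does $\sigma$. We also have $\sum_e\|w_e\|^2<\infty$.

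Fix a vertex $o$, and define $\eta$ by $\eta(o)=0$ and $\eta(e^+)-\eta(e^-)=w_e$. Let $a_v$ act on $V$ by $x\mapsto\eta(v)+\sigma(a_v)(x-\eta(v))$. This is an affine action of $W$. For $g\in W$, the vector $g\eta(o)-\eta(o)$ is a finite linear combination of vectors $\sigma(h)w_e$. By condition $(a)$ of Definition \ref{defn:config}, the same combination computes the corresponding vector at every stage. Its norm is thus the limit of the norms at the finite stages, and it vanishes if $g$ is trivial in $N$. So the affine action factors through $N$.

We claim that $\sigma$ is a mixing representation of $N$. Fix $k$, and let $Y_k\subset N$ be the image of the finite set $\{h\in N_k\mid m_k(h)>\e_k\}$. Suppose that the image of $g\in W$ in $N$ is not in $Y_k$, and let $j>k$. Repeated use of Proposition \ref{prop:step}(2) gives $h\in N_k$, with the same image as $g$ in $N_j$, such that
$$
m_j(g)\leq m_k(h)+\sum_{l\geq k}\e_l\leq3\e_k .
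$$
Letting $j\to\infty$ we see that $\sum_{e,e'}|\kappa_{e,e'}|\leq3\e_k$ outside the finite set $Y_k$. This proves the claim.

\vskip .05in
\emph{The induced cocycle.} Let $\pi={\rm Ind}_N^\G\sigma$. It acts by right translation on the space $\HH$ of maps $\xi:\G\to V$ such that $\xi(h\g)=\sigma(h)\xi(\g)$ for $h\in N$ and $\sum_{f\in F}\|\xi(f)\|^2<\infty$. Since $N$ is amenable, $\pi$ is weakly contained in the regular representation of $\G$. If $\xi$ and $\xi'$ are supported on $Nf_1$ and $Nf_2$, with $f_1,f_2\in F$, then $\langle\pi(g)\xi,\xi'\rangle$ vanishes unless $g=f_2^{-1}hf_1$ with $h\in N$. In that case it equals $\langle\sigma(h)\xi(f_1),\xi'(f_2)\rangle$. Hence $\pi$ is mixing.

Define $Z:\G\to V$ by $Z(hf)=h\eta(fo)$ for $h\in N$ and $f\in F$, using the affine action, and put
$$
b(g)(\g)=Z(\g g)-Z(\g).
$$
Then $b(g)(h\g)=\sigma(h)b(g)(\g)$ for $h\in N$, and $b$ satisfies the cocycle identity. It is therefore enough to check that $b(g)\in\HH$ for $g\in F$ and for $g=a_v$. For $f\in F$ we have
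$$
b(g)(f)=\eta(fgo)-\eta(fo)\quad(g\in F),\qquad
\|b(a_v)(f)\|=\|a_{fv}\eta(fo)-\eta(fo)\|\leq2\|\eta(fv)-\eta(fo)\|.
$$
Each difference of values of $\eta$ here is a signed sum of the $w_{fe}$, where $e$ runs over a fixed finite path. As $F$ acts freely on the edges, these differences are square summable over $f$.

Suppose that $b$ were bounded, so that $b(g)=\pi(g)\xi-\xi$ for some $\xi\in\HH$. Then $\eta(fo)-\xi(f)$ would be constant on $F$, and so $\eta(fo)$ would converge as $f\to\infty$. On the other hand,
$$
\sum_{e,e'}|\kappa_{e,e'}(1)-\kappa^{(0)}_{e,e'}(1)|\leq\sum_k\e_k=\frac1{100}.
$$
Thus $\|w_{e_0}\|\geq99/100$, while every finite signed sum of distinct vectors $w_e$ with $e\neq e_0$ has norm at most $1/10$. The values of $\eta$ on the two sides of $e_0$ are then at distance at least $3/4$. Both sides contain infinitely many points of $Fo$, which is a contradiction. So $b$ is unbounded.

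\vskip .05in
\emph{Passing to an ICC group.} Since $\G$ is non-amenable, $\pi$ has no almost invariant vectors. By Proposition \ref{prop:abelian} the FC-center $K$ of $\G$ is finite. It is contained in $N$ because $F$ is ICC. The quotient $\G/K=(N/K)\rtimes F$ is ICC, and by Lemma \ref{lem:normal} it has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vn}]
The group $\G$ is ICC and non-amenable, and $N$ is infinite, locally finite and normal. Hence $L\G$ is a non-amenable II$_1$ factor, $A=LN$ is diffuse and hyperfinite, and $P=\NN_{L\G}(A)''=L\G$.

The bimodule associated with $\pi$ is $\HH_{\mathbb C}\otimes L^2(L\G)$, where $u_g$ acts on the left as $\pi(g)\otimes u_g$ and the right action is on the second factor. If $(I)$ held, there would be an $L\G$-central state on the commutant of the right action. Its restriction to $B(\HH_{\mathbb C})\otimes1$ would be ${\rm Ad}\,\pi$-invariant. This is impossible, as $\pi$ is non-amenable.

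By Lemma \ref{lem:normal} the cocycle is unbounded on $N$. For every $t>0$ we therefore have
$$
\inf_{h\in N}\|\psi_t(u_h)\|_2=\inf_{h\in N}e^{-t\|b(h)\|^2}=0,
$$
so $(II)$ fails as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
The largest solvable normal subgroup of a virtually solvable group is characteristic and has finite index. So $\G$ has an infinite solvable normal subgroup. Let $A$ be the last infinite term of its derived series. Then $K=[A,A]$ is finite and normal in $\G$. By Lemma \ref{lem:normal} we may pass to $\G/K$, in which $A/K$ is an infinite abelian normal subgroup. The result now follows from Proposition \ref{prop:abelian}.
\end{proof}

\end{document}
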